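\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{corol}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Not}[subsection]{Notation}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OOO}{{\mathcal O}}
\newcommand{\AAA}{{\mathcal A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}

\title[Tensor products of semiample and $k$-ample bundles]
{Tensor products of semiample and $k$-ample bundles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
We give a short proof of the theorems of Laytimi and Nahm that $E\otimes F$ is
semiample if the vector bundles $E$ and $F$ are semiample, and $k$-ample in the
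sense of Sommese if in addition $E$ is $k$-ample. Both follow from one lemma on
zero sets of traces. The proof uses no higher cohomology, and it extends the second
theorem from compact complex manifolds to arbitrary compact complex spaces.
\end{abstract}

\maketitle

\section{Semiampleness of tensor products}

\begin{Def}
Let $E$ be a vector bundle on a complex space $X$, and let $\PP E$ be the bundle of
lines in $E^*$. One calls $E$ semiample if $\OOO_{\PP E}(r)$ is globally generated
for some $r>0$.
\end{Def}

Vector bundles have constant positive rank. The space $X$ may be singular or
non-reduced, and it need not be compact before Section \ref{kample}.

\begin{Not}\label{not}
We write the points of $\PP E$ as $(x,[v])$ with $0\neq v\in E_x^*$, and we identify
$H^0(\PP E,\OOO_{\PP E}(r))$ with $H^0(X,S^rE)$. The value $s(x)$ of a section of
$S^rE$ is a form of degree $r$ on $E_x^*$. Thus $\OOO_{\PP E}(r)$ is globally
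generated exactly when, for each $x$, the forms $s(x)$ have no common zero
other than $0$.

Given two vector bundles $E,F$ on $X$, put $Y=\PP(E\otimes F)$ and $L=\OOO_Y(1)$,
and let $\pi:Y\to X$ be the projection. A point of $Y$ is a pair $(x,[u])$, where
$u:F_x\to E_x^*$ is a non-zero linear map. For $s\in H^0(X,S^rE)$, $r>0$, consider
the set
$$Y_s=\{(x,[u])\in Y \mid s(x)\circ u=0\}.$$
It consists of the maps $u$ on whose image $s(x)$ vanishes.
\end{Not}

The following theorem is due to Laytimi and Nahm \cite[Theorem 1.3]{LN2}.

\begin{thm}\label{semi}
If $E$ and $F$ are semiample vector bundles on a complex space, then so are
$E\oplus F$ and $E\otimes F$.
\end{thm}

We derive both this result and the main theorem, Theorem \ref{main}, from the next
lemma. It makes no assumption on $E$.

\begin{lem}\label{key}
Suppose that $\OOO_{\PP F}(r)$ is globally generated, where $r>0$, and let
$s\in H^0(X,S^rE)$. Then $Y_s$ is the common zero set of a family of global
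sections of $L^{nr}$, where $n>0$ depends only on $r$ and $\rk F$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{semi}]
Choose $r$ such that $\OOO_{\PP E}(r)$ and $\OOO_{\PP F}(r)$ are both globally
generated. Let $y=(x,[u])\in Y$. The image of $u$ contains a non-zero vector, so
$y\notin Y_s$ for some $s\in H^0(X,S^rE)$. By Lemma \ref{key}, some section of
$L^{nr}$ is non-zero at $y$. Hence $L^{nr}$ is globally generated.

A non-zero vector of $E_x^*\oplus F_x^*$ has a non-zero component. Hence the
sections of the summands $S^rE$ and $S^rF$ of $S^r(E\oplus F)$ generate
$\OOO_{\PP(E\oplus F)}(r)$.
\end{proof}

Lemma \ref{key} rests on a proposition of linear algebra, for which we need two
classical facts. Let $W$ be a complex vector space of dimension $f>0$.

\smallskip
1) (Macaulay \cite{M}.) If the forms in a subspace $B\subset S^rW$ have no common
zero in $W^*\setminus\{0\}$, then $B\cdot S^{N-r}W=S^NW$ for $N>f(r-1)$.
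Indeed, $f$ general elements of $B$ form a regular sequence, and the quotient by
them has Hilbert series $(1+z+\cdots+z^{r-1})^f$.

\smallskip
2) (Engel, see \cite[Theorem 3.3]{Hu}.) If a Lie algebra of endomorphisms of a
non-zero finite dimensional vector space consists of nilpotent endomorphisms, then
it annihilates a non-zero vector. This applies in particular to associative
algebras of nilpotent endomorphisms.

\smallskip
An element $t\in S^rW$ acts on the polynomials on $W$ as a differential operator
$\partial_t$ with constant coefficients. One has
$\partial_{tt'}=\partial_t\partial_{t'}$, and $(t,P)\mapsto\partial_tP$ is a perfect
pairing between $S^NW$ and $S^NW^*$. From now on we put
$$N=rf,\qquad h=\dim S^NW^*.$$

The next proof adapts the argument with traces, nil algebras and Macaulay's theorem
which ends the proof of \cite[Proposition 1.9]{LN2}.

\begin{prop}\label{trace}
Let $B\subset S^rW$ be a subspace without common zero in $W^*\setminus\{0\}$, and
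let $0\neq q\in S^rW^*$. Then there are $t_1,\ldots,t_m\in B$, with
$1\leq m\leq h^2$, such that the endomorphism
$(q\partial_{t_1})\cdots(q\partial_{t_m})$ of $S^NW^*$ has non-zero trace.
\end{prop}

\begin{proof}
Let $\AAA\subset{\rm End}(S^NW^*)$ be the algebra spanned by the non-empty products
of the operators $q\partial_t$, $t\in B$. The span of the products of length at most
$m$ grows strictly with $m$ until it equals $\AAA$, so the products of length at
most $h^2$ span $\AAA$.

Suppose that they all have trace $0$. Then $\tr(A^j)=0$ for all $A\in\AAA$ and
$j\geq1$, so every $A\in\AAA$ is nilpotent. By 2) there is a non-zero $P\in S^NW^*$
with $q\,\partial_tP=0$ for all $t\in B$. As $q\neq0$, we get $\partial_tP=0$ for
all $t\in B$, and then by 1) for all $t\in S^NW$. Thus $P=0$, a contradiction.
\end{proof}

\section{Proof of Lemma \ref{key}}

Let $f=\rk F$, let $N,h$ be as above, and put $n=(h^2)!$ and $M=\pi^*S^NF^*$.
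The tautological quotient $\pi^*(E\otimes F)\to L$ gives a map
$\pi^*E\to\pi^*F^*\otimes L$. Its $r$-th symmetric power sends $\pi^*s$ to a section
$q$ of $\pi^*S^rF^*\otimes L^r$. At a point $y=(x,[u])$, with $L_y$ trivialized by
$u$, the value $q(y)$ is the form $s(x)\circ u$ on $F_x$. So $Y_s$ is the zero set
of $q$.

For $t\in H^0(X,S^rF)$, fibrewise differentiation followed by multiplication
defines a map of vector bundles
$$T_t=q\,\partial_t:M\longrightarrow M\otimes L^r.$$
A composite of $m$ such maps, twisted by the appropriate powers of $L$, goes from
$M$ to $M\otimes L^{mr}$. We therefore have global sections
$$\big(\tr(T_{t_1}\cdots T_{t_m})\big)^{n/m}\in H^0(Y,L^{nr}),$$
where $1\leq m\leq h^2$ and $t_1,\ldots,t_m\in H^0(X,S^rF)$.
If $q(y)=0$, they all vanish at $y$. If $q(y)\neq0$, one of them is non-zero at $y$,
by Proposition \ref{trace} applied to $W=F_x$ and
$B=\{t(x)\mid t\in H^0(X,S^rF)\}$. \qed

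\begin{rem}
In \cite{LN2} the traces are taken at a single point, after a reduction to bijective
$u$. They are expanded as sums over decorated graphs, and the graphs are then
matched with global sections. Here the traces are themselves global sections, so no
graphs are needed. The second change is to let the operators act on forms on $F_x$,
with the one fixed multiplier $s(x)\circ u$. This removes the reduction and
identifies the zero set of the traces, which is what the next section needs.

Since $E$ and $F$ can be exchanged in Theorem \ref{semi}, we also recover the
assertion of \cite[Lemma 1.5]{LN2} that $n$ can be chosen in terms of $r$ and
$\rk E$ alone. As in \cite{LN2}, the argument applies to varieties over any
algebraically closed field of characteristic $0$.
\end{rem}

\section{$k$-ampleness of sums and tensor products}\label{kample}

In this section $X$ is a compact complex space. We recall Sommese's notion
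\cite{S}.

\begin{Def}\label{defk}
A vector bundle $E$ on $X$ is $k$-ample if there is an $a>0$ such that
$\OOO_{\PP E}(a)$ is globally generated and the morphism $\phi:\PP E\to\PP^{\ell}$
defined by its global sections has fibres of dimension at most $k$.
\end{Def}

For $k=0$ this is ampleness. Tensor products of ample bundles are ample by a theorem
of Hartshorne \cite{Ha}; a recent proof by geometric invariant theory, valid in any
characteristic and without properness, is due to Langer \cite{La}. For general $k$,
sums and tensor products of globally generated $k$-ample bundles were treated in
\cite[Corollary (1.10)]{S}. Laytimi and Nahm removed the hypothesis of global
generation in \cite{LN1}, and proved Theorem \ref{main} below for smooth $X$ in
\cite[Theorem 3.5]{LN2}. Besides Theorem \ref{semi}, their proof uses the result on
direct sums, Sommese's cohomological criterion, the decomposition of tensor powers,
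and a finite locally free resolution of a symmetric algebra, for which smoothness is
assumed. We replace all this by a direct comparison of fibres, starting from two
standard observations.

\begin{lem}\label{fibre}
Let $G$ be a vector bundle on $X$ with projection $\pi:\PP G\to X$, and suppose that
$\OOO_{\PP G}(\rho)$ is globally generated, $\rho>0$. Let $Z$ be a reduced
irreducible component of a fibre of the corresponding morphism. Then:

{\rm (a)} a global section of $\OOO_{\PP G}(j)$ which vanishes at one point of $Z$
vanishes on all of $Z$;

{\rm (b)} $\dim Z=\dim\pi(Z)$.
\end{lem}

\begin{proof}
The bundle $\OOO_{\PP G}(\rho)$ is trivial on $Z$. So the $\rho$-th power of the
section in (a) restricts to a holomorphic function on the compact connected space
$Z$, and this function is constant. A fibre of $\pi|_Z$ is an analytic subset of a
projective space on which $\OOO(\rho)$ is trivial, hence a finite set. Thus $\pi|_Z$
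is a finite map, which gives (b).
\end{proof}

We first treat direct sums, as in \cite[Theorem 3.2]{LN2}. This case shows the method
in its simplest form, but the main theorem does not depend on it.

\begin{thm}\label{sum}
A direct sum of two vector bundles on $X$ is $k$-ample precisely when both summands
are.
\end{thm}

\begin{proof}
A quotient $Q$ of a $k$-ample bundle $G$ is $k$-ample, since $\OOO_{\PP Q}(1)$ is
the restriction of $\OOO_{\PP G}(1)$ to $\PP Q\subset\PP G$. This gives one
implication.

Now let $E$ and $F$ be $k$-ample. Then $G=E\oplus F$ is semiample. Take $Z$ as in
Lemma \ref{fibre}. Exchanging $E$ and $F$ if necessary, we may assume that $v\neq0$
at one point $(x,[v,w])$ of $Z$. Let $a,\phi$ be as in Definition \ref{defk}. By (a),
the space of all $s\in H^0(X,S^aE)$ with $s(x)(v)=0$ is the same for every point
$(x,[v,w])$ of $Z$. So $v\neq0$ throughout $Z$, and $\phi(x,[v])$ is constant. Hence
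$\pi(Z)$ lies in the projection of a fibre of $\phi$, and $\dim Z\leq k$ by (b).
\end{proof}

\begin{thm}\label{main}
Let $E$ and $F$ be vector bundles on a compact complex space $X$, with $E$
$k$-ample and $F$ semiample. Then $E\otimes F$ is $k$-ample.
\end{thm}

\begin{proof}
We use Notation \ref{not}. Let $a$ and $\phi:\PP E\to\PP^\ell$ be as in Definition
\ref{defk}, and choose $b>0$ with $\OOO_{\PP F}(b)$ globally generated. By Theorem
\ref{semi}, some power $L^\rho$ is globally generated. Let $Z\subset Y$ be as in
Lemma \ref{fibre}, for $G=E\otimes F$. We must show that $\dim Z\leq k$.

For $y=(x,[u])\in Y$, the lines in $u(F_x)\subset E_x^*$ form a non-empty linear
subspace $\Lambda_y$ of the fibre of $\PP E$ over $x$. Its image $\phi(\Lambda_y)$
is a closed algebraic subset of $\PP^\ell$. We claim that
\begin{equation}\label{const}
\phi(\Lambda_y)=\phi(\Lambda_{y'})\qquad\text{for all } y,y'\in Z.
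\end{equation}
Let $H$ be a form of degree $d>0$ on $\PP^\ell$, and put $r=abd$ and
$s=\phi^*(H^b)\in H^0(X,S^rE)$. Then $H$ vanishes on $\phi(\Lambda_y)$ if and only if
$y\in Y_s$. By Lemma \ref{key}, the set $Y_s$ is cut out by global sections of a
power of $L$. By Lemma \ref{fibre}(a), it therefore either contains $Z$ or is
disjoint from $Z$. So the same forms vanish on $\phi(\Lambda_y)$ and on
$\phi(\Lambda_{y'})$, which proves \eqref{const}.

Choose a point $c$ of the set \eqref{const}. For every $y\in Z$ the fibre
$\phi^{-1}(c)$ meets $\Lambda_y$, so it contains a point over $\pi(y)$. Thus $\pi(Z)$
lies in the projection of $\phi^{-1}(c)$ to $X$, and Lemma \ref{fibre}(b) gives
\[
\dim Z=\dim\pi(Z)\leq\dim\phi^{-1}(c)\leq k.\qedhere
\]
\end{proof}

As quotients of $k$-ample bundles are $k$-ample, we obtain the following consequence,
again with no smoothness assumption.

\begin{corol}
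For $i=1,\ldots,p$ let $E_i$ be a $k_i$-ample vector bundle on a compact complex
space. Then every non-zero quotient bundle of $E_1\otimes\cdots\otimes E_p$ is
$(\min_i k_i)$-ample. In particular, the non-zero symmetric, exterior and Schur
powers of positive degree of a $k$-ample bundle are $k$-ample.
\end{corol}

\end{document}
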